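\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{result}{Result}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{notarem}[equation]{Notation and Remarks}
\newtheorem{rems}[equation]{Remarks}

\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mpp}{\mathfrak{p}}
\newcommand{\mq}{\mathfrak{q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Mleft}{\mathcal{M}_{\operatorname{left}}(G)}
\newcommand{\Mnat}{\mathcal{M}_{\operatorname{Nat}}(G)}

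\begin{document}

\title[Commuting Laplacians and Spectral Isolation]{Commuting Laplacians and the Spectral Isolation of Naturally Reductive Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gordon and Sutton that each left-invariant naturally reductive metric on a compact simple Lie group is spectrally isolated among all such metrics. After a right translation, the Laplacians of two nearby metrics in this class commute, and the theorem becomes a statement about two commuting symmetric matrices. We also observe that the method applies to naturally reductive metrics on any closed orientable manifold.
\end{abstract}

\maketitle

\section{Introduction}

The Laplacian $\Delta_g$ of a closed connected Riemannian manifold $(M,g)$ has a discrete set of eigenvalues, which we denote by $\E(M,g)$. Listed with their multiplicities, these numbers form the \emph{spectrum} $\Spec(M,g)$, and metrics with the same spectrum are called \emph{isospectral}. A metric $g$ is \emph{spectrally isolated} in a class of metrics if all members of the class that are isospectral and sufficiently close to $g$ are isometric to $g$.

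Round metrics on spheres \cite{Tanno}, flat metrics \cite{Ku} and hyperbolic metrics \cite{Sh} are known to be spectrally isolated among all metrics. Homogeneity alone does not suffice: Schueth \cite{Schueth} and Proctor \cite{Proctor} constructed non-trivial isospectral deformations of left-invariant metrics on compact simple Lie groups. Gordon and Sutton showed that this behavior disappears if one considers only naturally reductive metrics. Let $\Mleft$ be the space of left-invariant metrics on $G$, topologized as a set of inner products on the Lie algebra, and let $\Mnat$ be the subspace of naturally reductive ones.

\begin{result}[Main Result, {\cite[Theorem 4.1]{GS}}]\label{res.main}
If $G$ is a compact connected simple Lie group, then each $g\in\Mnat$ has an open neighborhood in $\Mnat$ in which every metric isospectral to $g$ is isometric to $g$.
\end{result}

The purpose of this note is to give a simpler proof. The argument in \cite{GS}, the only earlier one that we know, starts from D'Atri and Ziller's description of a metric in $\Mnat$ by a subgroup $K$, a bi-invariant metric on $K$ and a scalar \cite{DZ}. It reduces to finitely many $K$ by means of a rigidity theorem of Richardson \cite{Richardson}. It then locates the scalar and a complete set of invariants of the metric on $K$ in the spectrum, using two Riemannian submersions, the Peter--Weyl theorem and Frobenius reciprocity.

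We start from the same description but need none of the subsequent steps, since we never compute an eigenvalue. Let $g'$ be naturally reductive and close to $g$, and let $g''$ be the right translate of $g$ nearest to $g'$. Because the nearest translate is unique, every right translation preserving $g'$ preserves $g''$. It follows that $\Delta_{g'}$ and $\Delta_{g''}$ commute. Finally, two commuting symmetric matrices whose eigenvalues lie in a given discrete set cannot be very close without being equal.

The proof yields somewhat more than Result~\ref{res.main}. The metric $g$ may be any left-invariant metric, and only finitely many eigenvalues are used, without their multiplicities (Theorem~\ref{thm.main} and Remarks~\ref{rem.more}). The method also extends beyond Lie groups.

\begin{result}[Theorem~\ref{thm.general}]\label{res.general}
On a closed connected orientable manifold, each naturally reductive metric is spectrally isolated, in the $C^\infty$ topology, among the naturally reductive metrics.
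\end{result}

Several ingredients come from earlier work. The observation that an eigenvalue confined to a discrete set cannot move slightly is basic to \cite{GS}. The closest precedent for our use of it is a lemma of Gordon, Schueth and Sutton \cite[Lemma 2.2]{GSS}, who apply it on finite-dimensional spaces of functions to isolate the \emph{bi-invariant} metrics in $\Mleft$. The splitting of the Laplacian in Equation~\ref{eq.split} is related to the decomposition into commuting vertical and horizontal parts in \cite{BB}, and to the Casimir formulas in \cite[Section 5]{GS}. The nearest point argument is a standard way to compare the isotropy groups of nearby points under a compact group action (cf.\ \cite{Bredon}). Our contribution is to use it to make the two Laplacians commute.

In Section~\ref{sec.natred} we recall the theorem of D'Atri and Ziller and deduce the commutation property. Section~\ref{sec.main} completes the proof of Result~\ref{res.main}. Section~\ref{sec.general}, on which nothing else depends, is devoted to Result~\ref{res.general}.

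\section{Naturally Reductive Metrics}\label{sec.natred}

\begin{dfn}\label{def.natred}
Let $H$ be a Lie group of isometries acting transitively on $(M,g)$, and let $L$ be the isotropy group of a point $o$. Suppose that the Lie algebra of $H$ has an $\Ad(L)$-invariant splitting $\mh=\ml\oplus\mq$ such that, for each $Z\in\mq$, the map $X\mapsto[Z,X]_\mq$ is skew-symmetric on $\mq\cong T_oM$. A metric $g$ for which such $H$ and $\mq$ exist is called \emph{naturally reductive}.
\end{dfn}

In this section and the next, $G$ is a compact connected simple Lie group, $\mg$ is its Lie algebra of left-invariant vector fields, and $g_0$ is the bi-invariant metric defined by minus the Killing form. We need Definition~\ref{def.natred} here only through the following classification.

\begin{thm}[{\cite[Theorem 3]{DZ}}]\label{thm.DZ}
For each $g'\in\Mnat$ there are a connected Lie subgroup $K\leq G$, an $\Ad(K)$-invariant inner product $h$ on its Lie algebra $\mk$, and a number $a>0$ such that
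\begin{equation}\label{eq.DZ}
g'=a\,g_0|_{\mpp}\oplus h,
\end{equation}
where $\mpp$ is the $g_0$-orthogonal complement of $\mk$ in $\mg$.
\end{thm}

\begin{notarem}\label{nota}
All functions are real-valued. For $x\in G$ let $R_x(y)=yx$ and $\rho(x)f=f\circ R_x$. We use the $L^2$ inner product of Haar measure, for which each $\rho(x)$ is orthogonal. A vector field $X\in\mg$ acts on functions as $\frac{d}{dt}\big|_{t=0}\rho(\exp tX)$, and so is skew-symmetric.
\begin{enumerate}
\item[(i)] Let $g\in\Mleft$ and let $Y_1,\dots,Y_n$ be a $g$-orthonormal basis of $\mg$. The Riemannian measure of $g$ is a multiple of Haar measure, so integration by parts gives
\begin{equation}\label{eq.lap}
\Delta_g=-(Y_1^2+\dots+Y_n^2).
\end{equation}
\item[(ii)] The metric $R_x^*g$ is left-invariant and isometric to $g$, and
\begin{equation}\label{eq.conj}
\Delta_{R_x^*g}=\rho(x)\,\Delta_g\,\rho(x)^{-1}.
\end{equation}
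In particular, if $R_k^*g=g$ for all $k$ in a Lie subgroup $K$, then differentiating shows that $\Delta_g$ commutes with every $X\in\mk$.
\end{enumerate}
\end{notarem}

\begin{prop}\label{prop.commute}
Let $g'\in\Mnat$ and $g''\in\Mleft$. If every right translation that preserves $g'$ also preserves $g''$, then $\Delta_{g'}$ and $\Delta_{g''}$ commute.
\end{prop}

\begin{proof}
Write $g'$ as in Equation~\ref{eq.DZ}. Choose a $g_0$-orthonormal basis $X_1,\dots,X_r$ of $\mk$ that diagonalizes $h$, and complete it by a $g_0$-orthonormal basis of $\mpp$. Applying Equation~\ref{eq.lap} to $g'$ and to $g_0$, we obtain
\begin{equation}\label{eq.split}
\Delta_{g'}=\frac1a\,\Delta_{g_0}+\sum_{i=1}^r\Big(\frac1a-\frac1{h(X_i,X_i)}\Big)X_i^2 .
\end{equation}
Since $g_0$ is bi-invariant, $\Delta_{g_0}$ commutes with all of $\mg$ by \ref{nota}(ii), hence with $\Delta_{g''}$ by \ref{nota}(i). Since the inner product $g'$ is $\Ad(K)$-invariant, the right translations by $K$ preserve $g'$, and therefore $g''$. By \ref{nota}(ii) again, $X_1,\dots,X_r$ commute with $\Delta_{g''}$. Thus every term in Equation~\ref{eq.split} commutes with $\Delta_{g''}$.
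\end{proof}

\section{Proof of the Main Theorem}\label{sec.main}

Result~\ref{res.main} is the special case of the next theorem in which $g$ is naturally reductive and $g'$ is isospectral to $g$.

\begin{thm}\label{thm.main}
Each $g\in\Mleft$ has an open neighborhood $U$ in $\Mleft$ with the following property. If $g'\in U$ is naturally reductive and $\E(G,g')\subset\E(G,g)$, then $g'=R_x^*g$ for some $x\in G$. In particular, $g'$ is isometric to $g$.
\end{thm}

We first replace the Laplacians by matrices. Let $V$ be the finite-dimensional space of functions on $G$ that are polynomials of degree at most two in the matrix entries of the adjoint representation. As $\Ad(yx)=\Ad(y)\Ad(x)$, the space $V$ is invariant under $\rho(G)$, and hence under $\mg$. By Equation~\ref{eq.lap}, for every $g\in\Mleft$ the Laplacian restricts to a symmetric operator
$$A_g:=\Delta_g|_V\in\End(V),$$
which depends continuously on $g$. Its eigenvalues belong to $\E(G,g)$.

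\begin{lem}\label{lem.inj}
The map $g\mapsto A_g$ is injective.
\end{lem}

\begin{proof}
Let $f=\ell\circ\Ad$, where $\ell$ is a linear form on $\End(\mg)$. Both $f$ and $f^2$ lie in $V$, and
$$2|df|_g^2=2f\,\Delta_gf-\Delta_g(f^2).$$
So $A_g$ determines the $g$-norm of $df_e=\ell\circ\ad$. Since $\ad$ is injective, every element of $\mg^*$ has this form. Thus $A_g$ determines the dual inner product on $\mg^*$, and with it $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Give $\End(V)$ the Euclidean norm $\|T\|^2=\operatorname{tr}(T^tT)$. Conjugation by $\rho(G)$ is an action of $G$ on $\End(V)$ by linear isometries. By Equation~\ref{eq.conj}, the orbit of $A_g$ is
$$\Orb=\{A_{R_x^*g}:x\in G\}.$$
Being an orbit of a compact Lie group, $\Orb$ is a compact submanifold. Choose $\epsilon>0$ so small that:
\begin{enumerate}
\item[(a)] every point of $\End(V)$ at distance less than $\epsilon$ from $\Orb$ has a unique nearest point in $\Orb$;
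\item[(b)] if $\lambda$ is an eigenvalue of $A_g$ and $\mu\in\E(G,g)$ satisfies $|\mu-\lambda|<\epsilon$, then $\mu=\lambda$.
\end{enumerate}
Condition (a) holds for small $\epsilon$ for any compact submanifold of a Euclidean space, by the tubular neighborhood theorem \cite[Chapter 2, \S 3]{GP}. Condition (b) holds for small $\epsilon$ because $\E(G,g)$ is discrete and $A_g$ has finitely many eigenvalues. Set
$$U=\{g'\in\Mleft:\|A_{g'}-A_g\|<\epsilon\}.$$

Let $g'\in U$ be naturally reductive with $\E(G,g')\subset\E(G,g)$. Let $A_{g''}$, where $g''=R_x^*g$, be the point of $\Orb$ nearest to $A_{g'}$. Then $\|A_{g'}-A_{g''}\|<\epsilon$.

Suppose that $k\in G$ satisfies $R_k^*g'=g'$. Conjugation by $\rho(k)$ is then an isometry that fixes $A_{g'}$ and preserves $\Orb$, so by (a) it fixes $A_{g''}$. By Equation~\ref{eq.conj} and Lemma~\ref{lem.inj}, this means that $R_k^*g''=g''$. Proposition~\ref{prop.commute} now shows that the symmetric operators $A_{g'}$ and $A_{g''}$ commute. Hence $V$ has an orthonormal basis of common eigenvectors.

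Let $f$ belong to this basis, say $A_{g'}f=\mu f$ and $A_{g''}f=\lambda f$. Then $\mu\in\E(G,g')\subset\E(G,g)$, while $\lambda$ is an eigenvalue of $A_g$ because $A_{g''}$ is conjugate to $A_g$. Moreover,
$$|\mu-\lambda|=\|(A_{g'}-A_{g''})f\|\leq\|A_{g'}-A_{g''}\|<\epsilon,$$
so $\mu=\lambda$ by (b). Therefore $A_{g'}=A_{g''}$, and Lemma~\ref{lem.inj} gives $g'=g''=R_x^*g$.
\end{proof}

\begin{rems}\label{rem.more}\text{}
\begin{enumerate}
\item[(i)] The numbers $\mu$ in the proof are smaller than $\Lambda=\|A_g\|+\epsilon$. It is therefore enough to assume that $\E(G,g')\cap[0,\Lambda]\subset\E(G,g)$.
\item[(ii)] Simplicity of $G$ was needed only for Theorem~\ref{thm.DZ} and to ensure that $\ad$ is injective. On an arbitrary compact connected Lie group, define $V$ using a faithful real representation in place of $\Ad$. The proof then applies without change to all metrics $g'$ of the form \ref{eq.DZ}, with $g_0$ any bi-invariant metric. This gives the extension indicated at the end of \cite[Section 4]{GS}.
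\end{enumerate}
\end{rems}

\section{Naturally Reductive Metrics on Closed Manifolds}\label{sec.general}

In this section $M$ is a closed connected orientable manifold, and its space of metrics carries the $C^\infty$ topology. Two classical results take the place of the nearest point argument and of Theorem~\ref{thm.DZ}. The first is part of Ebin's slice theorem.

\begin{thm}[\cite{Ebin}; see also \cite{CK}]\label{thm.ebin}
Given a metric $g$ on $M$ and a neighborhood $W$ of $g$, there is a neighborhood $U$ of $g$ such that each metric in $U$ is isometric to a metric in $W$ whose isometry group is contained in that of $g$.
\end{thm}

\begin{thm}[\cite{Kostant}; see also \cite{DZ}]\label{thm.kostant}
If $g'$ is naturally reductive, then the data in Definition~\ref{def.natred} can be chosen so that $\mh$ carries a non-degenerate $\Ad(H)$-invariant symmetric bilinear form $Q$ with $Q(\ml,\mq)=0$ and $Q|_\mq=g'_o$.
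\end{thm}

We recall the familiar consequence that $\Delta_{g'}$ is a polynomial in the Killing fields of $g'$. Let $X^*$ denote the Killing field induced by $X\in\mh$, and let $\{X_i\}$ and $\{Y_i\}$ be $Q$-dual bases of $\mh$. The operator $\Omega=-\sum_i X_i^*Y_i^*$ is independent of the bases and is $H$-invariant. Take the bases adapted to $\ml\oplus\mq$ and orthonormal on $\mq$. The terms of $\Omega f$ coming from $\ml$ vanish at $o$. Those coming from $\mq$ add up to $\Delta_{g'}f(o)$, because the curves $t\mapsto\exp(tX)\cdot o$, $X\in\mq$, are geodesics. By homogeneity, $\Omega=\Delta_{g'}$.

\begin{thm}\label{thm.general}
Each metric $g$ on $M$ has a neighborhood $U$ such that every naturally reductive $g'\in U$ with $\E(M,g')\subset\E(M,g)$ is isometric to $g$.
\end{thm}

\begin{proof}
Choose a finite sum $V$ of eigenspaces of $\Delta_g$ such that, at each point of $M$, every $2$-jet is the jet of a function in $V$. This is possible because the span of the eigenfunctions is dense in $C^\infty(M)$, the condition is open in the point, and $M$ is compact. Choose $\epsilon>0$ so that each of the finitely many eigenvalues of $\Delta_g|_V$ is at distance at least $\epsilon$ from the rest of $\E(M,g)$. Let $W$ be the neighborhood of $g$ consisting of the metrics $g'$ for which
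$$\|(\Delta_{g'}-\Delta_g)f\|<\epsilon\|f\|\qquad\text{for all non-zero } f\in V,$$
the norm being that of $L^2(M,g)$. Let $U$ be given by Theorem~\ref{thm.ebin}.

Suppose that $g'\in U$ satisfies the hypotheses. Replacing $g'$ by an isometric metric, we may assume that $g'\in W$ and that all Killing fields of $g'$ are Killing fields of $g$. These fields commute with $\Delta_g$, and hence so does $\Delta_{g'}$. Thus $\Delta_{g'}$ preserves each eigenspace $V_\lambda\subset V$ of $\Delta_g$. It is diagonalizable there, being symmetric on $L^2(M,g')$. Its eigenvalues on $V_\lambda$ lie in $\E(M,g)$ and differ from $\lambda$ by less than $\epsilon$, so they equal $\lambda$. Hence $\Delta_{g'}=\Delta_g$ on $V$. By the choice of $V$, these second order operators coincide, and comparing principal symbols gives $g'=g$.
\end{proof}

\end{document}
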